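# Removing the ε from the improved CR Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan proved that vanishing moments up to bidegree $(j,k)$ improve the constant in the Sobolev inequality of order $\gamma\in(0,n+1)$ on the CR sphere $S^{2n+1}$, up to a loss $\varepsilon>0$. We remove this loss for all $(j,k)$ and all $\gamma$, with an explicit subcritical $L^q$ remainder. For $\min(j,k)\le1$ we compute the sharp constant and determine exactly which $L^q$ remainders are possible. In particular, for these constraints Yan's inequality holds with $\varepsilon=0$ if and only if $\gamma\le2$ or $\gamma\ge n-1$. The same proofs give the corresponding results for all fractional and higher orders on the round sphere.

## 1. Introduction

### Setting

We treat two geometries at once.

* **CR case.** $S$ is the unit sphere of $\mathbb C^{n+1}$, $n\ge1$, and $Q=2n+2$. The space $V=V_{j,k}$ consists of the real parts of polynomials of degree $\le j$ in $\zeta$ and $\le k$ in $\bar\zeta$, restricted to $S$. We assume $j\ge1$ and, without loss of generality, $j\ge k$.
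* **Round case.** $S$ is the unit sphere of $\mathbb R^{n+1}$, $n\ge3$, and $Q=n$. The space $V=V_j$ consists of the real polynomials of degree $\le j$ on $S$, where $j\ge1$.

Norms refer to the uniform probability measure $\sigma$. For $0<\gamma<Q/2$ put
$$s=\frac Q2-\gamma,\qquad p=\frac Qs=\frac{2Q}{Q-2\gamma},\qquad \theta=\frac2p .$$
Let $A$ be the intertwining operator of order $2\gamma$, normalized by $A1=1$. Its eigenvalue on spherical harmonics of bidegree $(a,b)$, respectively of degree $l$, is
$$\frac{(\frac s2+\gamma)_a(\frac s2+\gamma)_b}{(\frac s2)_a(\frac s2)_b},\qquad\text{respectively}\qquad\frac{(Q-s)_l}{(s)_l}.$$
Write $E(F,F')=\int \overline{F'}AF\,d\sigma$ and $E(F)=E(F,F)$. The sharp Sobolev inequality [FL, L, B] reads $\|F\|_p^2\le E(F)$.

A *design* is a probability measure $\mu$ on $S$ with $\int g\,d\mu=\int g\,d\sigma$ for all $g\in V$. A complex-valued $F\neq0$ with $E(F)<\infty$ is *admissible* if $|F|^p\sigma/\|F\|_p^p$ is a design. Put
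$$\Theta=\inf\Big\{\sum_i\nu_i^\theta:\ \sum_i\nu_i\delta_{x_i}\text{ is a design}\Big\}.$$

### Previous results

In the CR case, the main theorem of Yan [Y2] says that for every $\varepsilon>0$, all admissible $F$ satisfy
$$\|F\|_p^2\le(\Theta^{-1}+\varepsilon)E(F)+C(\varepsilon)\|F\|_2^2. \tag{1}$$
It follows work of Aubin [A] and Hang–Wang [HW] on the round sphere. The constant $\Theta$ was computed for $V_{1,0}$ and $V_{1,1}$ in [HW, Y1], and for $V_1,V_2,V_3$ in [HW, P].

On the round sphere with $\gamma=1$, the $\varepsilon$ was recently removed for low moments:

* Frank–Jin–Wang–Xiong [FJWX] and Wei–Yan–Ye [WYY] treat $V_1$. The latter also find the best $L^2$ coefficient.
* Zhou–Zou [ZZ] treat $V_1,V_2,V_3$. For general $V_j$ they prove $C(\varepsilon)=O(\varepsilon^{-2/(n-2)})$.

On the CR sphere, sharp constrained inequalities are known for the limiting Beckner–Onofri inequality [CL, LS]. To my knowledge, (1) with $\varepsilon=0$ was not known in any CR case, nor in the round case for $\gamma\ne1$.

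### New results

For $1\le q<p$, consider the statement
$$\text{there is }B<\infty\text{ such that }\ \Theta\|F\|_p^2\le E(F)+B\|F\|_q^2\ \text{ for all admissible }F. \tag{$I_q$}$$
It becomes stronger as $q$ decreases, and $(I_2)$ is (1) with $\varepsilon=0$.

**Theorem A.** *Let $V$ and $N$ be as in the table.*

| $V$ | $V_{j,0}$ | $V_{1,1}$ | $V_{j,1}$, $j\ge2$ | $V_1$ | $V_2$ | $V_3$ |
|---|---|---|---|---|---|---|
| $N$ | $j+1$ | $n+2$ | $(j+1)(n+1)$ | $2$ | $n+2$ | $2n+2$ |

*Then $\Theta=N^{2\gamma/Q}$, and for $1\le q<p$,*
$$(I_q)\text{ holds}\iff s\le2\ \text{ or }\ q\ge\frac Q{s+2}.$$
*In particular, (1) holds with $\varepsilon=0$ if and only if $\gamma\le2$ or $\gamma\ge\frac Q2-2$.*

For these constraints, $\varepsilon$ can therefore be removed for the operators of order two and four in every dimension. It cannot be removed for the sixth-order operator on the CR sphere $S^{11}$. The failures found in [FJWX, ZZ] concern $W^{1,r}$ with $r>2$, in ranges where the unconstrained sharp inequality already fails. Here the unconstrained inequality holds with no remainder at all.

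**Theorem B.** *Let $V$ be any $V_{j,k}$ or $V_j$.*

1. *For every $\gamma\in(0,Q/2)$, $(I_q)$ holds with $q=\frac{Q}{Q+2}\,p$. In particular, (1) holds with $\varepsilon=0$ if $\gamma\le\frac Q{Q+2}$.*
2. *There is $\beta_0=\beta_0(V)>0$ such that $(I_1)$, and hence (1) with $\varepsilon=0$, holds if $\gamma\ge \frac Q2-\beta_0$.*
3. *For no $q<p$ can $\Theta$ be replaced in $(I_q)$ by a larger number.*

**Corollary C.** *For every $V$ and $\gamma>\frac Q{Q+2}$, (1) holds with $C(\varepsilon)=O(\varepsilon^{1-\gamma/\theta})$ as $\varepsilon\to0$. If $V$ is as in Theorem A and $2<\gamma<Q/4$, the best constant in (1) satisfies $C(\varepsilon)\asymp\varepsilon^{1-\gamma/2}$.*

Thus Theorem B implies both Yan's theorem and the rate of [ZZ] quoted above. We do not determine the best $B$. For $V$ outside the table, we do not decide $(I_2)$ when $\gamma$ lies between the two ranges in Theorem B.

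### Method

We localize the dual function $|F|^{p-2}F$ instead of $F$, and complete a square. This avoids commutators with the nonlocal operator $A$. For a single piece, this completion of the square goes back to [DJ]. As in [FJWX, ZZ], Sobolev stability is used to control local moments. A shifted-grid argument then reduces $(I_q)$ to a stability property of the problem defining $\Theta$. The reduction needs no knowledge of the minimizing designs.

Constants $c,C>0$ depend only on $n,\gamma,q,V$ unless indicated otherwise.

## 2. Preliminaries

The function $d(\zeta,\eta)=|1-\langle\zeta,\eta\rangle|^{1/2}$ is a metric on $S$. Its balls satisfy $\sigma(B(y,r))\asymp r^Q$ for $r\le2$ (see [R, §5.1] for the CR case). Also
$$\tfrac12|\zeta-\eta|^2\le d(\zeta,\eta)^2\le|\zeta-\eta|.$$

For $a=|a|y$ with $|a|<1$ and $y\in S$, the *bubble* with centre $y$ and scale $\lambda=\sqrt{1-|a|^2}$ is
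$$U_a(\zeta)=\frac{\lambda^s}{|1-\langle\zeta,a\rangle|^{s}}\asymp\frac{\lambda^s}{(\lambda+d(\zeta,y))^{2s}}. \tag{2}$$

We use three published facts.

**(F1)** The operator $G=A^{-1}$ has kernel $c\,d(\zeta,\eta)^{-2s}$. For $f\in L^{p'}$ one has $E(F,Gf)=\int F\bar f\,d\sigma$ and $E(Gf)\le\|f\|_{p'}^2$. The last bound is the sharp Hardy–Littlewood–Sobolev inequality [FL, L, B].

**(F2)** The bubbles are Sobolev extremals, with $\|U_a\|_p=1$ and $AU_a=U_a^{p-1}$ [FL, L].

**(F3)** Put $\delta(v)=E(v)-\|v\|_p^2$. For every real $v$ of finite energy there are $b\in\mathbb R$ and $a$ with $E(v-bU_a)\le C\delta(v)$. This Bianchi–Egnell inequality is proved for all orders in [LZ] (CR case) and [CFW] (round case).

Define
$$\kappa(q)=\min\{s,\ Q/q-s\}.$$
Since $Q>2$, integration of (2) gives
$$\int U_a^{p-1}=\int U_a\le C\lambda^s,\qquad \int d(\cdot,y)^2U_a^p\le C\lambda^2,\qquad \|U_a\|_q\le C\lambda^{\kappa(q)}. \tag{3}$$
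When $q=p/2$, the last bound needs an extra factor $\log(2/\lambda)$.

**Lemma 1.** *For every complex $v$ of finite energy there are $b\in\mathbb C$ and $a$ with $\|v-bU_a\|_p^2\le C\delta(v)$.*

*Proof.* Multiply $v$ by the phase that maximizes $E(\operatorname{Re}v)$. Then $v=v_1+iv_2$ with $E(v_1,v_2)=0$ and $E(v_1)\ge E(v_2)$. We have
$$\delta(v)=\delta(v_1)+\delta(v_2)+\big(\|v_1^2\|_{p/2}+\|v_2^2\|_{p/2}-\|v_1^2+v_2^2\|_{p/2}\big),$$
and all three terms are nonnegative. By (F3), it suffices to show $E(v_2)\le C\delta(v)$.

Suppose instead that $\delta(v)=o(E(v_2))$ along a sequence. Put $u_l=v_l/\|v_l\|_p$. By (F3), $E(u_l\mp U_{a_l})\to0$ for suitable signs and bubbles.

The bracket above is at least $\min_l\|v_l\|_p^2\,(2-\|u_1^2+u_2^2\|_{p/2})$. Hence $\|u_1^2+u_2^2\|_{p/2}\to2$, and uniform convexity of $L^{p/2}$ gives $\|u_1^2-u_2^2\|_{p/2}\to0$. It follows that $\|U_{a_1}-U_{a_2}\|_p\to0$. Then $E(U_{a_1},U_{a_2})=\int U_{a_1}^{p-1}U_{a_2}\to1$, contradicting $E(u_1,u_2)=0$. ∎

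## 3. The energy of separated pieces

No moment condition is used in this section.

**Proposition 2.** *Let $1\le q<p$ and $\kappa=\kappa(q)$. There is a constant $C_0$ such that, for all $L\in\mathbb N$ and $\rho,\eta\in(0,1)$, there is $K=K(L,\rho,\eta)$ with the following property.*

*Let $\Omega_1,\dots,\Omega_L\subset S$ be nonempty Borel sets at mutual $d$-distance at least $\rho$. Let $E(F)<\infty$ and $m_i=\int_{\Omega_i}|F|^p$. Then there exist*

* *numbers $X\ge0$ and $0\le b_i\le C_0\|F\|_p$,*
* *bubbles $U_i$ with scales $\lambda_i$ and centres $y_i$, where $d(y_i,\Omega_i)\le\rho$,*
* *a function $0\le h\le|F|$ with $|F|\le b_iU_i+h$ on each $\Omega_i$,*

*such that*
$$\|h\|_p\le C_0X+K\|F\|_q,\qquad b_i\lambda_i^\kappa\le\eta X+K\|F\|_q, \tag{4}$$
$$E(F)+K\|F\|_q^2\ge\sum_im_i^\theta+\tfrac12X^2. \tag{5}$$

It is essential that $C_0$ does not depend on $L,\rho,\eta$.

*Proof.* **Step 1: completing the square.** Put $t_i=m_i^{1/p}$ and
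$$f_i=t_i^{2-p}|F|^{p-2}F\,1_{\Omega_i},\qquad v_i=Gf_i,$$
with $f_i=0$ if $t_i=0$. Then $\|f_i\|_{p'}=t_i$ and $E(F,v_i)=t_i^2=m_i^\theta$. By (F1), $e_i:=t_i^2-E(v_i)\ge0$. Define
$$w=F-\sum v_i,\qquad X^2=E(w)+\sum e_i,\qquad\Lambda=\sum\|f_i\|_1,\qquad Z=X+\rho^{-2s}\Lambda .$$
Expanding $E(w)$ and using the kernel of $G$ gives
$$X^2=E(F)-\sum m_i^\theta+\sum_{i\ne l}\int \bar f_l\,Gf_i\le E(F)-\sum m_i^\theta+C\rho^{-2s}\Lambda^2. \tag{6}$$

Since $E(v_i)\le t_i\|v_i\|_p$, we have $\|v_i\|_p^2\ge2E(v_i)-t_i^2$. This says $\delta(v_i)\le e_i$. Lemma 1 gives $c_i\in\mathbb C$ and bubbles $U_i$ with $\|v_i-c_iU_i\|_p^2\le Ce_i$. In particular $|c_i|\le Ct_i$.

The open $\rho/2$-neighbourhoods $\Omega_i'$ of the $\Omega_i$ are disjoint. On $\Omega_i'$ we have $\sum_{l\ne i}|v_l|\le C\rho^{-2s}\Lambda$. So the function
$$g=|w|+\sum_i|v_i-c_iU_i|1_{\Omega_i'}+C\rho^{-2s}\Lambda$$
satisfies
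$$\big||F|-|c_i|U_i\big|\le g\ \text{ on }\Omega_i',\qquad\|g\|_p\le CZ. \tag{7}$$
The last constant is independent of $L$, because $(\sum e_i^{p/2})^{1/p}\le(\sum e_i)^{1/2}$.

**Step 2: two kinds of pieces.** Let $0<R\le\rho/4$, to be chosen. Call $i$ *concentrated* if $\lambda_i<R$ and $d(y_i,\Omega_i)<R$.

If $i$ is concentrated, put $b_i=|c_i|$. For $\lambda_i\le t\le R$, the ball $B(y_i,t)$ lies in $\Omega_i'$, and $U_i\ge c\lambda_i^st^{-2s}$ on it. Averaging (7) over this ball and using Hölder's inequality gives
$$b_i\lambda_i^st^{-2s}\le C\big(t^{-Q/q}\|F\|_q+t^{-s}Z\big).$$
Take $t=R$ if $\kappa=s$, and $t=\lambda_i$ otherwise. In both cases
$$b_i\lambda_i^s\le b_i\lambda_i^\kappa\le CR^\kappa Z+C_R\|F\|_q. \tag{8}$$

If $i$ is not concentrated, then $U_i\le CR^{-s}$ on $\Omega_i$ by (2). By (7), $|F|\le g+\min\{|F|,CR^{-s}t_i\}$ there. Hence
$$t_i\le\|g\|_{L^p(\Omega_i)}+(CR^{-s}t_i)^{1-1/p}\|F\|_1^{1/p}.$$
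Young's inequality gives $t_i\le2\|g\|_{L^p(\Omega_i)}+C_R\|F\|_1$. For such $i$, put $b_i=0$ and replace $U_i$ by any bubble centred in $\Omega_i$. Then (8) holds trivially.

Set $h=(|F|-b_iU_i)_+$ on $\Omega_i$, and $h=0$ elsewhere. On concentrated pieces $h\le g$. On the others $\|h\|_{L^p(\Omega_i)}=t_i$. Therefore
$$\|h\|_p\le CZ+C_{R,L}\|F\|_q. \tag{9}$$

**Step 3: absorbing $\Lambda$.** Since $p>2$, we have $x^{p-1}\le Rx^p+C_Rx$ for $x\ge0$. Apply this with $x=h/t_i$. Using also (3), $b_i\le Ct_i$ and $\|h\|_{L^p(\Omega_i)}\le t_i$, we obtain
$$\|f_i\|_1\le Ct_i^{2-p}\int_{\Omega_i}\big(b_i^{p-1}U_i^{p-1}+h^{p-1}\big)\le Cb_i\lambda_i^s+CR\|h\|_p+C_R\|F\|_1 .$$
By (8) and (9),
$$\Lambda\le CL(R^\kappa+R)Z+C_{R,L}\|F\|_q. \tag{10}$$
For $R$ small in terms of $L$ and $\rho$, this implies $Z\le2X+C_{R,L,\rho}\|F\|_q$. Insert this bound in (8), (9) and (10), and take $R$ sufficiently small in terms of $L,\rho,\eta$. Then (8) and (9) give (4), while (6) and (10) give (5). ∎

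## 4. Reduction to a property of designs

Let $\mu$ be a design. Let $\Omega_1,\dots,\Omega_L$ be disjoint Borel sets with masses $m_i=\mu(\Omega_i)$, ordered so that $m_1\ge\dots\ge m_L$. Let $y_1,\dots,y_L\in S$. Given an integer $D\ge1$, put
$$m_0=1-\sum_{i\ge1}m_i,\qquad T=\sum_{i>D}m_i,\qquad W=\sum_{i\ge1}\int_{\Omega_i}d(\cdot,y_i)^2d\mu .$$
We say that $(H_\beta)$ holds if there are $D,c,C$, independent of all these data (including $L$), such that
$$\sum_{i\ge1}m_i^\theta\ge\Theta+cT^\theta-Cm_0^\theta-CW^\beta. \tag{$H_\beta$}$$

**Proposition 3.** *If $(H_\beta)$ holds for some $\beta\ge\theta$, then $(I_q)$ holds whenever $\kappa(q)\le\beta$.*

*Proof.* It suffices to treat the smallest such $q$. This is $q=1$ if $s\le\beta$, and $q=Q/(s+\beta)$ otherwise. Then $\kappa=\kappa(q)=\min\{s,\beta\}\ge\theta$, so $p\kappa\ge2$. Since $W\le2$, $(H_\kappa)$ holds as well.

Let $F$ be admissible with $\|F\|_p=1$, and put $\mu=|F|^p\sigma$.

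**Choice of a grid.** Let $n'$ be the real dimension of the ambient space. Fix $r\in(0,1)$ and an integer $M\ge4n'D$, and put $\rho=r/(4M)$. For $0\le l<M$, let the *wall* $\Sigma_l$ be the set of points of $S$ having some real coordinate in
$$r\big(\mathbb Z+[\tfrac lM,\tfrac{l+1}M)\big).$$
Each point lies in at most $n'$ walls. Each ball $B(y,\rho)$ has Euclidean diameter less than $r/M$, so it meets at most $2n'$ walls.

Choose a wall of least $\mu$-measure. Its complement is a union of nonempty cells $\Omega_i$, each the intersection of $S$ with a cube of side less than $r$. The cells are at mutual $d$-distance at least $\rho$, and their number is bounded in terms of $r$. Order them by mass. The chosen wall has mass $m_0$.

Apply Proposition 2, and put $Y=\max_ib_i\lambda_i^\kappa$. Below, $C$ is independent of $r,M,\eta$. The constant $K_1$ may depend on $r$ and $M$, but not on $\eta$.

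**Estimate of $W$.** On $\Omega_i$ we have $d(\cdot,y_i)^2\le Cr$. By (3),
$$W\le C\sum b_i^p\lambda_i^2+Cr\|h\|_p^p.$$
Since $b_i\le C_0$ and $p\kappa\ge2$, we have $b_i^p\lambda_i^2\le CY^{2/\kappa}$. Also $\|h\|_p\le1$. Hence
$$W^\kappa\le K_1Y^2+Cr^\kappa\|h\|_p^2. \tag{11}$$

**Estimate of $m_0$.** The set $O=S\setminus\bigcup_{i\le D}B(y_i,\rho)$ contains at least $M-2n'D\ge M/2$ walls. Each has mass at least $m_0$, so $\mu(O)\ge Mm_0/(2n')$.

For $i\le D$ we have $b_iU_i\le C\rho^{-2s}Y$ on $O$, by (2). Therefore
$$\mu(O)\le m_0+T+C\|h\|_p^p+K_1Y^p .$$
Comparing the two bounds for $\mu(O)$ gives
$$m_0^\theta\le CM^{-\theta}\big(T^\theta+\|h\|_p^2\big)+K_1Y^2. \tag{12}$$

**Conclusion.** By (5), $(H_\kappa)$, (11) and (12),
$$E(F)+K\|F\|_q^2\ge\Theta+\tfrac12X^2+(c-CM^{-\theta})T^\theta-C(M^{-\theta}+r^\kappa)\|h\|_p^2-K_1Y^2 .$$
First choose $M$ and $r$ so that $CM^{-\theta}\le c$ and $2C_0^2C(M^{-\theta}+r^\kappa)\le\frac14$. Then choose $\eta$ so that $2K_1\eta^2\le\frac14$. These choices do not depend on $F$. By (4), the last two terms together are at least $-\frac12X^2-K'\|F\|_q^2$. This proves $(I_q)$. ∎

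## 5. Arbitrary moments

**Proposition 4.** *$(H_\theta)$ always holds. Moreover, there is $\beta_0\in(0,1]$, depending only on $V$, such that $(H_{\beta_0})$ holds whenever $\theta<\beta_0$.*

*Proof.* Consider finite lists $\nu=\sum\nu_i\delta_{x_i}$ with $0\le\nu_i\le1$, where points may repeat. Put
$$\Phi(\nu)=\sum\nu_i^\theta,\qquad e(\nu)=\sup_{g\in V,\ \|g\|_2\le1}\Big|\int g\,d\nu-\int g\,d\sigma\Big| .$$
Merging repeated points decreases $\Phi$. So $e(\nu)=0$ implies $\Phi(\nu)\ge\Theta$. Let $D_0=\dim V$.

**Step 1.** *For $\beta\ge\theta$, $(H_\beta)$ follows from*
$$\Phi(\nu)\ge\Theta-Ce(\nu)^\beta\quad\text{for all lists with at most }D_0\text{ atoms}. \tag{13}$$

Given the data in $(H_\beta)$, choose $x_i\in S$ so that $\int_{\Omega_i}\zeta\,d\mu$ is a nonnegative multiple of $x_i$. Then $x_i$ minimizes $x\mapsto\int_{\Omega_i}|\zeta-x|^2d\mu$ on $S$, and
$$\int_{\Omega_i}(\zeta-x_i)\,d\mu=-\frac{x_i}2\int_{\Omega_i}|\zeta-x_i|^2d\mu .$$
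Taylor's formula shows that $\nu=\sum m_i\delta_{x_i}$ satisfies
$$e(\nu)\le Cm_0+C\sum\int_{\Omega_i}|\zeta-x_i|^2d\mu\le C(m_0+W).$$

The nonnegative weight vectors on $x_1,\dots,x_L$ with the same $V$-moments as $\nu$ form a compact polytope. Each vertex has at most $D_0$ nonzero entries. Write $(m_i)$ as the expectation of a random vertex $\nu'$, and let $\pi_i=\mathbb P(\nu_i'>0)$.

Since $\sum\pi_i\le D_0$, at most $D:=2D_0$ indices have $\pi_i>\frac12$. Hölder's inequality gives $\mathbb E[(\nu_i')^\theta]\le\pi_i^{1-\theta}m_i^\theta$. Applying (13) to $\nu'$, we get
$$\Theta-Ce(\nu)^\beta\le\mathbb E\,\Phi(\nu')\le\sum_{i\ge1} m_i^\theta-(1-2^{\theta-1})\sum_{i>D}m_i^\theta .$$
As $\sum_{i>D}m_i^\theta\ge T^\theta$ and $m_0^\beta\le m_0^\theta$, this gives $(H_\beta)$.

**Step 2.** *(13) holds with $\beta=\theta$, for any number of atoms.*

Let $u\in V$ satisfy $\int gu\,d\sigma=\int g\,d\sigma-\int g\,d\nu$ for all $g\in V$. Then $\tau:=\|u\|_\infty\le Ce(\nu)$. The nonnegative measure $(\tau+u)\sigma$ has mass at most $2\tau$. By Carathéodory's theorem, it has the same $V$-moments as a list $\nu''$ with at most $D_0+1$ atoms. Now $(\nu+\nu'')/(1+\tau)$ is a design, so $\Theta\le\Phi(\nu)+C\tau^\theta$.

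Applied to truncations of a countably supported design, this construction also shows that $\Theta$ is the infimum over finitely supported designs.

**Step 3.** *(13) holds with $\beta=\beta_0$ if $\theta<\beta_0$.*

For $l\le D_0$, the function $e^2$ is a polynomial on $[0,1]^l\times S^l$. Let $\mathcal Z_l$ be its zero set. By the Łojasiewicz inequality [BCR, §2.6], there is $\beta_0\in(0,1]$ with
$$\operatorname{dist}(\cdot,\mathcal Z_l)\le Ce^{\beta_0}$$
for all $l\le D_0$ with $\mathcal Z_l\ne\emptyset$. The exponent $\beta_0$ does not depend on $\gamma$.

Suppose (13) fails. Then there are lists $\nu^{(\alpha)}$, $\alpha\to\infty$, with at most $D_0$ atoms and
$$\Phi(\nu^{(\alpha)})<\Theta-\alpha\, e(\nu^{(\alpha)})^{\beta_0}.$$
Along a subsequence their points and weights converge to those of a design. Let $\tilde\nu^{(\alpha)}$ consist of the $l$ atoms whose weights have positive limits. Let $\tau_\alpha\to0$ be the total weight of the other atoms.

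Then $\tilde\nu^{(\alpha)}$ is within $C(e(\nu^{(\alpha)})+\tau_\alpha)^{\beta_0}$ of $\mathcal Z_l$. Near its limit, $\Phi$ is Lipschitz. Hence
$$\Phi(\nu^{(\alpha)})\ge\Phi(\tilde\nu^{(\alpha)})+\tau_\alpha^\theta\ge\Theta-C'e(\nu^{(\alpha)})^{\beta_0}-C'\tau_\alpha^{\beta_0}+\tau_\alpha^\theta ,$$
with $C'$ independent of $\alpha$. Since $\theta<\beta_0$, this is a contradiction for large $\alpha$. ∎

## 6. The constraints of Theorem A

We use the linear programming method of [DGS], applied to individual weights as in [P]. See [RS] for its complex version. The three round-case polynomials below also appear in [ZZ].

**Lemma 5.** *For each entry of the table there is an equally weighted design with $N$ points. There is also a polynomial $\phi$ in $w,\bar w$ with these properties:*

* *$\phi\ge0$ for $|w|\le1$ (with $w$ real in the round case), and $\phi(1)=1$;*
* *for each $y\in S$, the function $\phi(\langle\cdot,y\rangle)$ belongs to $V$ and has mean $1/N$.*

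*Proof.* Let $\omega=e^{2\pi i/(j+1)}$, and let
$$\mathcal K(w)=1+2\sum_{l=1}^j\Big(1-\frac l{j+1}\Big)\operatorname{Re}w^l$$
be the harmonic extension of Fejér's kernel. Take the following designs and polynomials.

| $V$ | design | $\phi(w)$ |
|---|---|---|
| $V_{j,0}$ | $\{\omega^be_1\}_b$ | $\mathcal K(w)/(j+1)$ |
| $V_{j,1}$, $j\ge2$ | $\{\omega^be_l\}_{b,l}$ | $\psi(w)/(j+1)$ |
| $V_{1,1}$, $V_2$ | regular simplex in $\mathbb R^{n+1}$ | $\lvert1+(n+1)w\rvert^2/(n+2)^2$ |
| $V_1$ | $\{\pm e_1\}$ | $(1+w)/2$ |
| $V_3$ | $\{\pm e_l\}_l$ | $w^2(1+w)/2$ |

Here
$$\psi(w)=|w|^2\mathcal K(w)+\frac2{j+1}(1-|w|^2)\operatorname{Re}w^j .$$
The term $|w|^2\operatorname{Re}w^j$ cancels, so $\psi(\langle\cdot,y\rangle)\in V_{j,1}$. The means follow from $\int|\zeta_1|^2d\sigma=1/(n+1)$.

The simplex has mean zero and second moment matrix $I/(n+1)$, so it is a design. For the other configurations, invariance under $\omega$ or $-1$ kills all the required moments except, for $V_{j,1}$ and $V_3$, those of $\zeta\zeta^*-I/(n+1)$. These vanish because $\sum e_le_l^*=I$.

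It remains to prove $\mathcal K\ge0$ and $\psi\ge0$. Write $w=re^{i\alpha}$ with $r<1$, and $[l]=1+w+\dots+w^{l-1}$, with $[0]=0$. Summing
$$|[l+1]|^2-r^2|[l]|^2=1+2\operatorname{Re}(w[l])$$
over $0\le l\le j$ gives
$$(j+1)\mathcal K=|[j+1]|^2+(1-r^2)\sum_{l=1}^j|[l]|^2\ge0 .$$

For $j=2$ we have $3\psi=r^2(1+4r\cos\alpha+4\cos^2\alpha)\ge0$.

For $j\ge3$, put $x=-r^{j-2}\cos j\alpha$, so that $x\le r$. Keeping only the terms $l=1$ and $l=j$ above gives
$$(j+1)\psi\ge r^2(1-r^2)\big(1+|[j]|^2-2x\big).$$
This is nonnegative if $x\le0$. If $x>0$, then $x(1+r-r^2)\le r+r^2-r^3\le1$. Hence
$$|[j]|=\frac{|1-w^j|}{|1-w|}\ge\frac{1+r^2x}{1+r}\ge x,$$
and so $1+|[j]|^2-2x\ge(1-x)^2\ge0$. ∎

**Proposition 6.** *For each entry of the table, $\Theta=N^{1-\theta}$ and $(H_2)$ holds.*

*Proof.* Integrate $\phi(\langle\cdot,y\rangle)$ against a design. This shows that each atom has weight at most $1/N$, so $\sum\nu_i^\theta\ge N^{1-\theta}\sum\nu_i$. The design of Lemma 5 gives equality. Thus $\Theta=N^{1-\theta}$.

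For $(H_2)$ take $D=N$, adding empty sets if $L<N$. We have $\phi\ge0$ and $\phi(\langle\zeta,y_i\rangle)\ge1-Cd(\zeta,y_i)^2$. Integration against $\mu$ gives
$$m_i\le1/N+CW\qquad(i\ge1). \tag{14}$$
Since $\sum_{i=1}^Nm_i=1-T-m_0$, it follows that $|m_i-1/N|\le C(W+T+m_0)$ for $1\le i\le N$.

On $[0,1]$ we have
$$x^\theta\ge N^{-\theta}+\theta N^{1-\theta}(x-\tfrac1N)-C(x-\tfrac1N)^2 .$$
Apply this to $m_1,\dots,m_N$. The linear terms sum to $-\theta N^{1-\theta}(T+m_0)$, so
$$\sum_{i\ge1}m_i^\theta\ge\Theta+T^\theta-C(T+m_0+W^2).$$
This proves $(H_2)$ when $T\le T_0$, for a small constant $T_0>0$.

Now let $T>T_0$. Use (14) for $i\le N$, and $m_i\le1/(N+1)$ for $i>N$:
$$\sum_{i\ge1} m_i^\theta\ge(1-T-m_0)\big(\tfrac1N+CW\big)^{\theta-1}+T(N+1)^{1-\theta}\ge\Theta+cT-C(m_0+W).$$
Finally $CW\le cT_0/2+C'W^2$ and $T\ge T_0^{1-\theta}T^\theta$. This gives $(H_2)$ in this case too. ∎

## 7. Test functions

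To satisfy the constraints exactly, we add the densities $U_i^p$.

**Lemma 7.** *Fix a number of bubbles $U_i=U_{a_i}$, with uniformly separated centres and scales $\lambda_i\asymp\lambda\to0$. Let $m_i\asymp1$ and $F=(\sum m_iU_i^p)^{1/p}$. Then*
$$E(F)=\sum m_i^\theta+O(\lambda^{2s}),\qquad\|F\|_q\le C\sum\|U_i\|_q .$$

*Proof.* The second claim is clear. Write
$$u_i=m_i^{1/p}U_i=\lambda^sk_i|w_i|^{-s},\qquad w_i=1-\langle\zeta,a_i\rangle,\qquad k_i\asymp1,$$
and put $\Psi=F-\sum u_i$.

Near any point of $S$ there is an index $i$ such that all $|w_l|$ with $l\ne i$ are uniformly bounded below. There the function $H=\sum_{l\ne i}(k_l/k_i)^p|w_l|^{-Q}$ has uniformly bounded derivatives, and so does $\lambda^{-s}u_l$ for $l\ne i$. Moreover
$$F-u_i=\lambda^sk_i|w_i|^{Q-s}H\,\xi(|w_i|^QH),\qquad\xi(x)=\frac{(1+x)^{1/p}-1}x,$$
and $\xi$ is smooth on $[0,\infty)$.

Since $Q-s=\gamma+Q/2>\lceil\gamma\rceil$, it follows that $\|\Psi\|_{C^{\lceil\gamma\rceil}}=O(\lambda^s)$. The eigenvalues of $A$ on harmonics of total degree $l$ are $O((1+l)^{2\gamma})$. Hence $E(\Psi)=O(\lambda^{2s})$.

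By (F2) and (3), $E(U_i,\Psi)=\int U_i^{p-1}\Psi=O(\lambda^{2s})$. For $i\ne l$, at each point either $U_l$ or $U_i^{p-1}$ is $O(\lambda^s)$. So (3) also gives $E(U_i,U_l)=\int U_i^{p-1}U_l=O(\lambda^{2s})$. Finally $E(u_i)=m_i^\theta$. ∎

For fixed $r<1$, the kernel $U_{ry}(\zeta)^p$ is invariant under the unitary group (the orthogonal group in the round case). By Schur's lemma, each space of harmonics of a given bidegree (degree) has a multiplier $\chi(r)$ with
$$\int g\,U_{ry}^p\,d\sigma=\chi(r)g(y). \tag{15}$$

Let $\chi_1$ be the multiplier for the coordinates of $\zeta$. Let $\chi_2$ be the multiplier for the entries of $\zeta\zeta^*-I/(n+1)$. Then
$$1-\chi_1(r)=\int(1-\operatorname{Re}\zeta_1)U_{re_1}^p,\qquad1-\chi_2(r)=\frac{n+1}n\int(1-|\zeta_1|^2)U_{re_1}^p .$$
We claim that
$$1-\chi_1(r)\asymp1-\chi_2(r)\asymp1-r\qquad(r\to1). \tag{16}$$
Indeed, $1-|\zeta_1|^2\le2(1-\operatorname{Re}\zeta_1)\le2d(\zeta,e_1)^2$, so the upper bounds follow from (3). For the lower bounds, let $\lambda^2=1-r^2$ and $y=\sqrt{1-16\lambda^2}\,e_1+4\lambda e_2$. On $B(y,\lambda)$ we have $1-|\zeta_1|^2\ge\lambda^2$ and $U_{re_1}^p\ge c\lambda^{-Q}$.

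The next lemma is the source of the failure in Theorem A. Unequal scales allow unequal weights, and unequal weights lower $\sum m_i^\theta$.

**Lemma 8.** *For each entry of the table and all small $t>0$, there is a design $\sum_{i=1}^Nm_iU_{a_i}^p\sigma$ with uniformly separated centres such that, as $t\to0$,*
$$\lambda_i^2\asymp t,\qquad m_i\to1/N,\qquad\max_i|m_i-1/N|\ge ct .$$

*Proof.* Except in the last case, put $r_1=1-Jt$ and $r_l=1-t$ for $l\ge2$. Here $J$ is a constant, large compared with the constants in (16). Weights are normalized to have sum one.

**Case $V_1$.** Take $a_1=r_1e_1$, $a_2=-r_2e_1$ and $m_i\propto1/\chi_1(r_i)$. The claims follow from (15) and (16).

**Cases $V_{j,1}$ ($j\ge2$) and $V_3$.** Take the points $r_l\omega^be_l$, respectively $\pm r_le_l$, with weights proportional to $1/\chi_2(r_l)$. By symmetry, only the moments of $\zeta\zeta^*-I/(n+1)$ need checking. They vanish by (15). The claims about the weights follow from (16).

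**Cases $V_{1,1}$ and $V_2$.** Define $v\in(0,1)^{n+2}$ by
$$\frac{v_i}{\sqrt{1-v_i^2}}=\tau\,\frac{\chi_1(r_i)}{\chi_2(r_i)},$$
where $\tau>0$ is chosen so that $|v|=1$. Then $\tau^2\to1/(n+1)$.

Identify $v^\perp$ isometrically with $\mathbb R^{n+1}$. Let $y_i$ be the normalized projection onto $v^\perp$ of the $i$-th basis vector of $\mathbb R^{n+2}$. Then $\langle y_i,y_l\rangle\to-1/(n+1)$ for $i\ne l$, and
$$\sum v_i\sqrt{1-v_i^2}\;y_i=0,\qquad\sum(1-v_i^2)\Big(y_iy_i^*-\frac I{n+1}\Big)=0 .$$
By (15), the choice $a_i=r_iy_i$ and $m_i\propto(1-v_i^2)/\chi_2(r_i)$ gives a design. With $\chi_1,\chi_2$ evaluated at $r_i$,
$$\frac1{m_i}\propto\chi_2+\tau^2\frac{\chi_1^2}{\chi_2}=1+\tau^2-(1-\tau^2)(1-\chi_2)-2\tau^2(1-\chi_1)+O(t^2).$$
By (16), $m_1-m_2\ge ct$.

**Case $V_{j,0}$.** We use a Szegő quadrature formula. Let $z_1,\dots,z_N$ be the solutions of $\mathcal B(z)=1$, where
$$\mathcal B(z)=z^{N-1}\frac{z-t}{1-tz}.$$
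Since $\mathcal B$ is a Blaschke product, they lie on the unit circle. They tend to the $N$-th roots of unity, and we may take $z_1=1$. On the circle,
$$\frac{z\mathcal B'(z)}{\mathcal B(z)}=N-1+P(z),\qquad P(z)=\frac{1-t^2}{|z-t|^2}.$$

The $z_i$ are the roots of $\Pi(z)=(1-tz)(\mathcal B(z)-1)$. Lagrange interpolation gives $f(t)=\sum m_if(z_i)$ for polynomials $f$ of degree at most $N-1=j$, where
$$m_i=\frac{\Pi(t)}{(t-z_i)\Pi'(z_i)}=\frac{P(z_i)}{N-1+P(z_i)} .$$
In particular $m_i\to1/N$. Since $P(1)=(1+t)/(1-t)$, we also have $m_1\ge1/N+ct$.

Put $a_i=\frac{z_i-t}{1+2t}e_1$. Then $1-|a_i|\asymp t$. The density $U_a^p$ is the Poisson–Szegő kernel of the ball, which reproduces holomorphic polynomials [R, §3.3]. So for holomorphic $g$ of degree at most $j$,
$$\sum m_i\int g\,U_{a_i}^p\,d\sigma=\sum m_ig(a_i)=g(0)=\int g\,d\sigma .$$
Hence the measure is a design. ∎

## 8. Proofs of the main results

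**Proof of Theorem B.** For $q=pQ/(Q+2)=Q/(s+\theta)$ we have $\kappa(q)=\theta$. Part 1 follows from Propositions 3 and 4, since $q\le2$ exactly when $\gamma\le Q/(Q+2)$.

If $s\le\beta_0$, then $\theta=2s/Q<\beta_0$ and $\kappa(1)=s\le\beta_0$. The same two propositions give part 2.

For part 3, let $\sum\nu_i\delta_{x_i}$ be a finitely supported design. By (15), $F_r=(\sum\nu_iU_{rx_i}^p)^{1/p}$ is admissible, with $\|F_r\|_p=1$. By Lemma 7 and (3), $E(F_r)\to\sum\nu_i^\theta$ and $\|F_r\|_q\to0$ as $r\to1$. By Step 2 of Proposition 4, $\sum\nu_i^\theta$ can be arbitrarily close to $\Theta$. ∎

**Proof of Theorem A.** Proposition 6 gives the value of $\Theta$, since $1-\theta=2\gamma/Q$. The stated condition on $q$ is $\kappa(q)\le2$. It is sufficient by Propositions 3 and 6.

Suppose $\kappa(q)>2$, so that in particular $s>2$. Take the design of Lemma 8 with $t=\lambda^2$, and put $F=(\sum m_iU_{a_i}^p)^{1/p}$. Then $F$ is admissible and $\|F\|_p=1$. Strong concavity of $x^\theta$ on $(0,1]$ gives
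$$\sum m_i^\theta\le N^{1-\theta}-c\sum(m_i-1/N)^2\le\Theta-c\lambda^4.$$
By Lemma 7, for small $\lambda$,
$$E(F)\le\Theta-c\lambda^4 . \tag{17}$$
By (3), $\|F\|_q^2=O(\lambda^{2\kappa(q)}\log^2\lambda)=o(\lambda^4)$. Hence $(I_q)$ fails.

The last assertion follows from $\kappa(2)=\min\{s,\gamma\}$. ∎

**Proof of Corollary C.** Suppose $(I_q)$ holds with $q=Q/(s+\beta)$, where $0<\beta<\gamma$. Hölder's inequality gives
$$\|F\|_q\le\|F\|_2^{\beta/\gamma}\|F\|_p^{1-\beta/\gamma}.$$
By Young's and Sobolev's inequalities, (1) then holds with $C(\varepsilon)=O(\varepsilon^{1-\gamma/\beta})$. Taking $\beta=\theta$ and $\beta=2$ gives the two upper bounds.

If $2<\gamma<Q/4$, then $s>\gamma$, and the functions in (17) satisfy $\|F\|_2^2\le C\lambda^{2\gamma}$. Inserting them in (1) gives
$$C\lambda^{2\gamma}\,C(\varepsilon)\ge c\lambda^4-\Theta\varepsilon.$$
Choosing $\lambda^4=2\Theta\varepsilon/c$ gives the matching lower bound. ∎
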